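\documentclass[english]{lipics-v2019}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,microtype}
\nolinenumbers
\hideLIPIcs

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}

\title{The Time--Approximation Trade-off for Maximum Independent Set of Hypercubes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Time--Approximation Trade-off for Independent Set of Hypercubes}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ axis-parallel hypercubes in $d$ dimensions, the maximum independent
set problem asks for as many pairwise disjoint ones as possible. A ratio of
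$O(2^d)$ is achieved by a greedy rule, and it can be maintained under insertions
and deletions with polylogarithmic update time. For unit hypercubes the shifting
technique gives the ratio $(1+\eps)^d$, but it takes time
$n^{(1/\eps)^{O(d)}}$. The known lower bounds fix $d$ and let the ratio tend
to~$1$. They do not rule out a fast algorithm whose ratio is independent of~$d$.

We show that the exponential dependence on $d$ is necessary in both algorithms.
Our bounds hold for unweighted unit hypercubes.
\begin{itemize}
\item Under Gap-ETH, for all $d\ge43$ and all $\eps$ below an absolute constant,
the ratio $(1+\eps)^d$ requires time $n^{(1/\eps)^{\Omega(d)}}$. Hence the
optimal exponent of $n$ is $(1/\eps)^{\Theta(d)}$, simultaneously in $d$
and~$\eps$.
\item Under ETH, no algorithm with running time $f(d)\,n^{2^{o(d)}}$ achieves
the ratio $1.0001^d$.
\item Consequently, the best ratio of a dynamic algorithm is $2^{\Theta(d)}$.
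This remains true if we allow any polynomial update time and only insertions.
\end{itemize}
\end{abstract}

\section{Introduction}

In the independent set (IS) problem for geometric objects we are given $n$
objects and want to select as many pairwise disjoint ones as possible.
Axis-parallel hypercubes in $\R^d$ are among the most basic cases. For unit
hypercubes the problem is to select a largest subset of given points with
pairwise $\ell_\infty$-distance at least~$1$.

There are two kinds of algorithms for hypercubes. Those of the first kind are
fast but have a large approximation ratio. A hypercube meets at most $2^d$
pairwise disjoint hypercubes that are at least as large, so selecting greedily
by size gives a $2^d$-approximation. Henzinger, Neumann and Wiese~\cite{HNW}
showed that essentially this ratio can be maintained \emph{dynamically}. With
polylogarithmic update time they obtain the ratio $(1+\eps)2^d$ in the
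unweighted case and $(4+\eps)2^d$ in the weighted case. Later work removed their
dependence on the coordinate range, simplified the algorithms and extended them
to fat objects~\cite{BCIK,CIK,BCsosa}. All these ratios grow exponentially
with~$d$.

Algorithms of the second kind are accurate but slow. The shifting technique of
Hochbaum and Maass~\cite{HM} loses a factor $1+\eps$ per dimension on unit
hypercubes, and thus achieves the ratio $(1+\eps)^d$, in time
$n^{(1/\eps)^{O(d)}}$. For fixed $d$ there is a PTAS also for weighted
hypercubes of arbitrary sizes~\cite{Chan,EJS}.

The known lower bounds concern ratios close to~$1$. Marx~\cite{Marx} showed that
a $(1+\eps)$-approximation for unit squares cannot be computed in time
$n^{O((1/\eps)^{1-\delta})}$ under the Exponential Time Hypothesis (ETH), and
the lower bound for dynamic hypercubes in~\cite{HNW} is derived from this.
C\'aceres, Kisfaludi-Bak and Odak~\cite{CKO} proved under Gap-ETH that for every
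fixed $d$ the running time of the shifting schemes is optimal as $\eps\to0$.
This leaves the range of ratios between a constant and $2^d$ open. For instance,
a dynamic $O(1)$-approximation with polylogarithmic update time, with the same
constant in all dimensions, is consistent with these results.

\textbf{Our contributions.} We determine the trade-off between running time and
approximation ratio for unit hypercubes, up to constant factors in the exponents,
for all ratios up to $2^{\Omega(d)}$. See Table~\ref{tab:results} for an
overview.

(1)~Assume Gap-ETH. Let $d\ge43$ and $\eps\le10^{-4}$, and suppose that
$(1/\eps)^d$ exceeds a suitable absolute constant. We prove that \emph{no
algorithm approximates IS of unweighted unit hypercubes in $\R^d$ within a
factor $(1+\eps)^d$ in time $O(n^{(1/\eps)^{d/7000}})$}
(Theorem~\ref{thm:gapeth}). Here $\eps$ need not be small in terms of $d$, and
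all constants are independent of~$d$. For algorithms that work in all
dimensions, the same bound follows from ETH (Theorem~\ref{thm:eth}). In
particular, the exponent of $n$ jumps from $1+o(1)$ at the ratio $2^d$ to
$2^{\Omega(d)}$ at the ratio $1.0001^d$.

(2)~It follows that no dynamic algorithm with polynomial update time achieves
the ratio $2^{o(d)}$ (Corollary~\ref{cor:dynamic}). This holds even if there are
no deletions, the update time is amortized, all hypercubes lie in $[0,12]^d$,
and a query only has to estimate the optimal value. So the ratios of the dynamic
algorithms in~\cite{HNW} are optimal up to the base of the exponential.

We do not determine this base. Our results place it between $1.0001$ and $2$,
and we have not tried to optimize the constants. Our proof also uses the
$\ell_\infty$-geometry in an essential way and does not cover Euclidean balls.

\begin{table}
\centering
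\begin{tabular}{|l|l|l|}
\hline
Approximation ratio & Algorithm & Lower bound on the time\\
\hline
$O(2^d)$ & polylogarithmic update time~\cite{HNW} & \\
\hline
$1.0001^d$ & $n^{2^{O(d)}}$~\cite{HM} & $n^{2^{\Omega(d)}}$ (this paper)\\
\hline
$(1+\eps)^d$, $\eps\le10^{-4}$ & $n^{(1/\eps)^{O(d)}}$~\cite{HM} & $n^{(1/\eps)^{\Omega(d)}}$ (this paper)\\
\hline
$1+\eps$, $d$ fixed, $\eps\to0$ & $n^{O(1/\eps^{d-1})}$~\cite{Chan} & matching~\cite{Marx,CKO}\\
\hline
\end{tabular}
\caption{Results for IS of unit hypercubes in $\R^d$. In the second and third
row the hidden constants are absolute. The lower bounds are conditional on ETH
or Gap-ETH.}
\label{tab:results}
\end{table}

\textbf{Techniques.} As in earlier reductions~\cite{Marx,MS}, we encode a value
by a small shift of a hypercube. Two hypercubes that nearly touch then express
an inequality between their values, and a cycle of such inequalities forces
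equality. The obstacle in high dimension is that two hypercubes are disjoint as
soon as \emph{one} coordinate separates them. Adding coordinates therefore gives
a cheating solution more options instead of more tests to pass. The obvious way
to amplify a gap, taking $L$-fold Cartesian products of an instance, fails for
two reasons. It raises the size of the instance to the $L$-th power. Moreover,
the independence number of a product can far exceed the product of the
independence numbers, which is the phenomenon behind the Shannon
capacity~\cite{Shannon}.

\emph{A robust equality test.} We take the product of $L$ cycles of length $q$,
but we let all $L$ factors read the \emph{same} value. This gives $M=q^L$
positions, which can all be occupied if all values are equal. We prove that in
any packing the sizes $m_1,m_2,\dots$ of the classes of equal values satisfy
$\sum_j m_j^{\sigma}\le M^{\sigma}$, where $\sigma=\log(q-1)/\log q$. Hence a
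packing that occupies only a $(1-1/q)^{L/8}$-fraction of the positions still
consists mostly of classes of size at least $\sqrt M$. The proof builds on the
rank bound for the Sperner capacity of a directed
cycle~\cite{CFGLS,Blokhuis,Alon}, which is a directed version of Haemers'
bound~\cite{Haemers}.

\emph{Rows and columns.} We arrange $M^2$ slots in a table. Each row and each
column is responsible for a small fraction of the constraints of a given
constraint satisfaction problem (CSP). A hypercube in a slot stands for a pair
of consistent assignments, one for its row and one for its column. Every row and
every column runs an equality test. All rows share the same $5L$ coordinates,
and so do all columns. Another $33L$ coordinates separate the slots that share
neither a row nor a column. The dimension is thus only $O(L)$.

\emph{Decoding.} A large IS may still use many different assignments in each
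row. We view it as a graph whose vertices are the assignments and whose edges
are the selected hypercubes. By the equality test, this graph has a subgraph of
large average degree and hence an expanding subgraph. We distribute the
constraints such that, in \emph{every} expanding graph that can arise, almost
every constraint is known to a connected dominating set of vertices. These
vertices then agree on a single assignment. Giving random sets of constraints to
two players is the idea of birthday repetition~\cite{AIM,MR}, and Dinur and
Manurangsi~\cite{DM} decode such games at polynomially small soundness by a
different argument. Our extraction of an expander is in the style of Koml\'os
and Szemer\'edi~\cite{KS}. Our sampling lemma adapts the connector argument of
Censor-Hillel, Ghaffari and Kuhn~\cite{CGK} to vertices that are sampled in
groups.

\textbf{Other related work.} Marx and Sidiropoulos~\cite{MS} proved that finding
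$k$ disjoint unit hypercubes exactly requires time $n^{\Omega(k^{1-1/d})}$ for
fixed $d$ under ETH. For hyperrectangles the problem is APX-hard already for
$d=3$~\cite{CC}. For rectangles in the plane there are constant-factor
approximations in near-linear time~\cite{BC,FK}. The number $2^d$ also governs
deterministic \emph{online} algorithms for hypercubes~\cite{DKS}. That bound
relies on decisions being irrevocable and says nothing about dynamic algorithms,
which may change their solution.

\textbf{Problem definition and notation.} The input is a set $\C$ of $n$ open
unit hypercubes $x+(0,1)^d$ with rational $x\in\R^d$. An \emph{IS} is a subset
of pairwise disjoint hypercubes, and $\OPT(\C)$ is the maximum size of an IS. A
\emph{$\rho$-approximation algorithm} only has to return a number between
$\OPT(\C)/\rho$ and $\OPT(\C)$. Running times may hide factors polynomial in the
bit length of the coordinates.

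We say that two points $x,x'$ \emph{overlap} if $\|x-x'\|_\infty<1$, that is, if
their hypercubes intersect. Otherwise they are \emph{separated}. We will build
points by concatenating several parts. Two such points overlap if and only if
all their corresponding parts overlap.

A \emph{CSP} $\Psi$ consists of variables over an alphabet $\Sigma$ with
$|\Sigma|\ge2$ and $m$ constraints on at most three variables each. Its value
$\val(\Psi)$ is the largest fraction of constraints that one assignment
satisfies.

Throughout the paper $q$ is a positive multiple of $12$ and $L$ is a positive
integer. We set
\[
 P:=\Z_q^L,\qquad M:=|P|=q^L,\qquad \sigma:=\frac{\log(q-1)}{\log q},
\]
so that $M^\sigma=(q-1)^L$. We call the elements of $P$ \emph{patterns} and the
numbers in $[0,\frac12)$ \emph{values}. Logarithms are to the base~$2$.

\section{A Robust Equality Test}
\label{sec:test}

We first realize a single directed cycle of inequalities in five dimensions. Let
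$\gamma:\Z_q\to\Z^2$ list the $q$ integer points on the boundary of the square
$[0,q/4]^2$ in cyclic order. Since $q/4\ge3$, two distinct points
$\gamma(s),\gamma(s')$ have $\ell_1$-distance $1$ if $s-s'=\pm1$ and
$\ell_1$-distance at least $2$ otherwise. Let $h(s)$ be $0$, $1$ or $\frac12$ if
$s$ is congruent to $0$, $1$ or $2$ modulo~$3$, respectively. This is well
defined on $\Z_q$ because $3$ divides~$q$. For $s\in\Z_q$ and a value $v$ we
define
\[
 \varphi(s,v):=\Bigl(\tfrac{\gamma_1(s)+\gamma_2(s)}2,\
 \tfrac{\gamma_1(s)-\gamma_2(s)}2,\
 v+h(s),\ v+h(s+1),\ v+h(s+2)\Bigr)\in\R^5 .
\]

\begin{lem}
\label{lem:block}
The points $\varphi(s,v)$ and $\varphi(s',v')$ overlap if and only if $s=s'$, or
$s'=s+1$ and $v>v'$, or $s=s'+1$ and $v'>v$.
\end{lem}
\begin{proof}
In the first two coordinates the $\ell_\infty$-distance of the points is
$\|\gamma(s)-\gamma(s')\|_1/2$. So these coordinates separate the points exactly
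if $s-s'\notin\{0,1,-1\}$. If $s=s'$, the distance in the last three coordinates
is $|v-v'|<\frac12$. If $s'=s+1$, the last three coordinates of
$\varphi(s',v')-\varphi(s,v)$ are, in some order,
\[
 1+v'-v,\qquad -\tfrac12+v'-v,\qquad -\tfrac12+v'-v .
\]
The last two numbers lie in $(-1,0)$. The first is positive, and it is less than
$1$ exactly if $v>v'$. The case $s=s'+1$ is symmetric.
\end{proof}

Now we use the same value in $L$ such blocks. For a pattern $p$ and a value $v$
let
\[
 \Phi(p,v):=\bigl(\varphi(p_1,v),\dots,\varphi(p_L,v)\bigr)\in\R^{5L}.
\]
We turn $P$ into a directed graph by writing $p\to p'$ if $p\ne p'$ and
$p'-p\in\{0,1\}^L$. Applying Lemma~\ref{lem:block} to each block gives the
following.

\begin{lem}
\label{lem:pattern}
The points $\Phi(p,v)$ and $\Phi(p',v')$ overlap if and only if $p=p'$, or
$p\to p'$ and $v>v'$, or $p'\to p$ and $v'>v$.
\end{lem}

In particular, distinct patterns with the same value are always separated. The
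main result of this section says that many patterns can be separated only if
many of them have equal values.

\begin{lem}
\label{lem:equality}
Let $X\subseteq P$, and assign a value $v(p)$ to each $p\in X$ such that the
points $\Phi(p,v(p))$ are pairwise separated. Let $X_1,\dots,X_r$ be the
partition of $X$ into classes of equal value. Then
$\sum_{j=1}^r|X_j|^\sigma\le M^\sigma$.
\end{lem}

The proof combines two bounds on \emph{acyclic} sets, i.e., subsets of $P$ that
contain no directed cycle. The first is the known rank bound
\cite{CFGLS,Blokhuis,Alon}, whose short proof we include.

\begin{lem}
\label{lem:rank}
Every acyclic set $Y\subseteq P$ satisfies $|Y|\le(q-1)^L$.
\end{lem}
\begin{proof}
Let $B$ be the real $q\times q$ matrix with $B_{s,s}=1$ and $B_{s,s+1}=-1$ for
all $s\in\Z_q$, and with zeros elsewhere. Its rows sum to zero, so the Kronecker
power $B^{\otimes L}$ has rank at most $(q-1)^L$. The diagonal entries of
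$B^{\otimes L}$ are $1$, and an off-diagonal entry $(p,p')$ is non-zero only if
$p\to p'$. If we sort $Y$ topologically, the principal submatrix indexed by $Y$
is triangular with unit diagonal. Hence it has rank~$|Y|$.
\end{proof}

The second bound shows that small sets are almost acyclic.

\begin{lem}
\label{lem:acyclic}
Every set $Y\subseteq P$ has an acyclic subset of size at least $|Y|^\sigma$.
\end{lem}
\begin{proof}
We use induction on $L$. For $L=0$ we have $|Y|\le1$ and there is nothing to
prove. For $L\ge1$ let $Y_s:=\{p\in Y:p_1=s\}$, and let $s^*$ minimize
$|Y_{s^*}|$. For each $s\ne s^*$ the induction hypothesis gives an acyclic
subset of $Y_s$ of size at least $|Y_s|^\sigma$. The union of these subsets is
acyclic. Indeed, each arc keeps the first coordinate or increases it by $1$, so
a cycle on which the first coordinate is not constant would have to
visit~$s^*$.

It remains to show that $\sum_{s\ne s^*}|Y_s|^\sigma\ge|Y|^\sigma$. After
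scaling and sorting, this says that $F(y):=\sum_{i=1}^{q-1}y_i^\sigma$ is at
least $1$ whenever $y_1\ge\dots\ge y_q\ge0$ and $\sum_{i=1}^q y_i=1$. These
vectors form a simplex. Its $j$-th vertex has $j$ entries $1/j$ followed by
zeros. At this vertex $F$ equals $j^{1-\sigma}\ge1$ if $j<q$, and it equals
$(q-1)/q^\sigma=1$ if $j=q$. Since $F$ is concave, $F\ge1$ on the whole simplex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equality}]
By Lemma~\ref{lem:pattern}, every arc $p\to p'$ inside $X$ satisfies
$v(p)\le v(p')$. So every directed cycle in $X$ lies within one class. By
Lemma~\ref{lem:acyclic}, each class $X_j$ has an acyclic subset of size at least
$|X_j|^\sigma$. The union of these subsets is acyclic, and by
Lemma~\ref{lem:rank} its size is at most $(q-1)^L=M^\sigma$.
\end{proof}

\section{Distributing the Constraints}
\label{sec:design}

In this section we decide which rows and columns are responsible for which
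constraints. No geometry is involved. We assume that $M\ge M_0$, where $M_0$ is
a sufficiently large absolute constant, and we set
\[
 \alpha:=M^{-1/10},\qquad \theta:=M^{1/3},\qquad k:=M^3 .
\]

Let $\Lambda$ be a set of $2M$ \emph{labels}, consisting of $M$ \emph{rows} and
$M$ \emph{columns}. A \emph{table graph} is a non-empty graph without isolated
vertices in which every vertex carries a label, every edge joins a vertex
labeled by a row to a vertex labeled by a column, and each pair of a row and a
column is used by at most one edge. Several vertices may carry the same label.

The neighbors of a vertex in a table graph have distinct labels. Each label is
carried by at most $M$ vertices, so there are at most $2M^2$ vertices. If we
number the vertices of each label, a table graph is described by listing, for
each row and column, either nothing or a pair of numbers. Hence there are at
most $(M^2+1)^{M^2}$ table graphs up to label-preserving isomorphism.

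A table graph $H$ is \emph{expanding} if every non-empty set $X$ of at most half
of its vertices is left by more than $\theta|X|$ edges. In particular, all its
degrees exceed~$\theta$. For $Z\subseteq\Lambda$ let $H[Z]$ be the subgraph
induced by the vertices whose labels lie in~$Z$. We say that $Z$ \emph{spans}
$H$ if $H[Z]$ is connected and every vertex of $H$ has a neighbor in $H[Z]$.
Note that every superset of a spanning set is spanning.

First we show that dense table graphs have expanding subgraphs.

\begin{lem}
\label{lem:expander}
Let $G$ be a table graph in which some non-empty vertex set $U_0$ induces at
least $\sqrt M\,|U_0|/4$ edges. Then $G$ has an expanding subgraph.
\end{lem}
\begin{proof}
Write $e(U)$ for the number of edges induced by $U$. Since $|U_0|\le2M^2$ and
$M\ge M_0$, we have $e(U_0)>\theta|U_0|\log|U_0|$. Let $U$ be an
inclusion-minimal non-empty set with $e(U)>\theta|U|\log|U|$. Then $|U|\ge2$.
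Let $X\subseteq U$ with $1\le|X|\le|U|/2$. By minimality, the number of edges
between $X$ and $U\setminus X$ is larger than
\[
 \theta\bigl(|U|\log|U|-|X|\log|X|-|U\setminus X|\log|U\setminus X|\bigr)
 \ \ge\ \theta|X|\log\frac{|U|}{|X|}\ \ge\ \theta|X| .
\]
So $U$ induces an expanding table graph.
\end{proof}

Next we show that a sparse random set of labels spans an expanding graph.

\begin{lem}
\label{lem:sampling}
Let $H$ be an expanding table graph, and let $Z$ contain each label
independently with probability~$\alpha$. Then $Z$ spans $H$ with probability at
least $1-1/M$.
\end{lem}
\begin{proof}
Let $R:=\lceil\log(2M^2)\rceil$ and $\beta:=\alpha/(R+1)$. We sample labels in
rounds $0,\dots,R$, in each round independently with probability~$\beta$. Each
label is sampled at least once with probability at most $\alpha$. By
monotonicity it suffices to show that the union of all rounds spans~$H$.

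Every vertex has more than $\theta$ neighbors, and they have distinct labels. So
except with probability $2M^2e^{-\beta\theta}$, every vertex has a neighbor
whose label is sampled in round~$0$. Assume that this is the case.

Consider a later round, and let $Y$ be the set of labels sampled before it.
Suppose that $H[Y]$ is disconnected, and let $X$ be one of its components. A
\emph{connector} is a set of one or two labels outside $Y$ whose addition to $Y$
merges $X$ with another component of $H[Y]$. We claim that there are at least
$\theta/2$ pairwise disjoint connectors.

Suppose that we have found fewer than $\theta/2$ of them, and let $F$ be their
union, so $|F|<\theta$. The graph $H':=H[\Lambda\setminus F]$ contains $H[Y]$.
It is connected. Otherwise its smallest component would contain at most half of
the vertices of $H$, and all edges leaving this component would end at labels in
$F$. There are at most $|F|<\theta$ such edges per vertex, which contradicts the
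expansion of~$H$. So $H'$ contains a path from $X$ to another component of
$H[Y]$. To each vertex $y$ of this path we assign a component $c(y)$ of $H[Y]$,
namely the one containing $y$ if there is one, and otherwise one containing a
neighbor of~$y$. The path has an edge $yy'$ with $c(y)=X\ne c(y')$. The vertices
$y$ and $y'$ are not both in $H[Y]$, since they would then lie in the same
component. Those of their labels that are not in $Y$ form a connector disjoint
from $F$. This proves the claim.

Each connector is sampled in the current round with probability at least
$\beta^2$, and disjoint connectors are sampled independently. Hence, except with
probability $2M^2e^{-\beta^2\theta/2}$, every component of $H[Y]$ merges with
another one. No new components appear, since every vertex has a neighbor in
$H[Y]$. So the number of components at least halves, and after $R$ rounds it
is~$1$. The total failure probability is at most
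$(R+1)\cdot2M^2e^{-\beta^2\theta/2}$. This is at most $1/M$, because
$\beta^2\theta=M^{2/15}/(R+1)^2$ and $M\ge M_0$.
\end{proof}

In the reduction, the graph $H$ will depend on an IS, which is chosen after the
sets of labels. We therefore need sets that work for all graphs at once.

\begin{lem}
\label{lem:design}
There are sets $Z_1,\dots,Z_k\subseteq\Lambda$ such that
\begin{enumerate}
\item every label lies in at most $2\alpha k$ of the sets, and
\item every expanding table graph is spanned by all but at most $M^{-1/4}k$ of
the sets.
\end{enumerate}
\end{lem}
\begin{proof}
Choose the sets independently as in Lemma~\ref{lem:sampling}. By Hoeffding's
inequality, a fixed label violates the first property with probability at most
$\exp(-2\alpha^2k)=\exp(-2M^{14/5})$. For a fixed expanding table graph, each set
fails to span it with probability at most $1/M\le M^{-1/4}/2$. So this graph
violates the second property with probability at most
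$\exp(-2(M^{-1/4}/2)^2k)=\exp(-M^{5/2}/2)$. There are $2M$ labels and
$\exp(O(M^2\log M))$ table graphs, and a union bound completes the proof.
\end{proof}

\section{The Reduction}
\label{sec:reduction}

We now combine the two previous sections and prove the following theorem. It
does not use any complexity assumption.

\begin{thm}
\label{thm:reduction}
Let $M=q^L\ge M_0$ and $\alpha=M^{-1/10}$. Given a CSP $\Psi$ with $m\ge M^3$
constraints, one can construct a set $\C$ of at most $M^2|\Sigma|^{24\alpha m}$
unit hypercubes in $[0,q]^{43L}$ such that
\begin{itemize}
\item if $\val(\Psi)=1$, then $\OPT(\C)=M^2$, and
\item if $\val(\Psi)<1-2M^{-1/4}$, then $\OPT(\C)<(1-1/q)^{L/8}M^2$.
\end{itemize}
The construction is deterministic and takes time
$g(M)\,m^{O(1)}|\Sigma|^{O(\alpha m)}$ for a computable function~$g$. The
coordinates have $O(m\log|\Sigma|)$ bits.
\end{thm}

We need one more ingredient, which will separate the slots that share neither a
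row nor a column.

\begin{lem}
\label{lem:separator}
There is a map $\psi:\Z_3^L\times\Z_3^L\to\{0,\frac12,1\}^{33L}$ such that
$\psi(u,w)$ and $\psi(u',w')$ are separated if and only if $u\ne u'$ and
$w\ne w'$.
\end{lem}
\begin{proof}
For each coordinate $j$ choose two functions $f_j,f'_j:\Z_3^L\to\{0,1\}$
independently and uniformly at random, and set
$\psi(u,w)_j:=(f_j(u)+f'_j(w))/2$. If $u=u'$ or $w=w'$, then the two points
differ by at most $\frac12$ in each coordinate. Otherwise, with probability
$\frac18$ the differences $f_j(u)-f_j(u')$ and $f'_j(w)-f'_j(w')$ are both $1$
or both $-1$, and then coordinate $j$ separates the points. There are at most
$81^L$ quadruples $(u,w,u',w')$, and $81\cdot(7/8)^{33}<1$. So with positive
probability all required pairs are separated.
\end{proof}

We find $\psi$ and the sets $Z_1,\dots,Z_k$ of Lemma~\ref{lem:design} by
exhaustive search, in time depending only on~$M$.

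\textbf{Local assignments.} We partition the constraints of $\Psi$ into $k$
groups of size at most $\lceil m/k\rceil\le2m/k$. A label $\lambda$ \emph{holds}
the $i$-th group if $\lambda\in Z_i$. Let $V_\lambda$ be the set of variables
that occur in the groups held by $\lambda$. Let $\A_\lambda$ be the set of
assignments to $V_\lambda$ that satisfy all constraints in these groups. A label
holds at most $2\alpha k\cdot2m/k=4\alpha m$ constraints, so
$|\A_\lambda|\le|\Sigma|^{12\alpha m}$. We give the assignments
$a\in\A_\lambda$ pairwise distinct values $v_\lambda(a)$ of the form
$j/(2|\A_\lambda|)$ with $0\le j<|\A_\lambda|$.

\textbf{The hypercubes.} We index both the rows and the columns by patterns, and
write $r_u$ for row $u\in P$ and $c_w$ for column $w\in P$. A \emph{slot} is a
pair $(u,w)\in P\times P$. Let $\bar u\in\Z_3^L$ denote the reduction of a
pattern $u$ modulo~$3$. For each slot $(u,w)$ and all assignments
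$a\in\A_{r_u}$ and $b\in\A_{c_w}$ that agree on $V_{r_u}\cap V_{c_w}$, the set
$\C$ contains the unit hypercube at the point
\[
 x(u,w,a,b):=\Bigl(\ \Phi\bigl(w,v_{r_u}(a)\bigr),\ \
 \Phi\bigl(u,v_{c_w}(b)\bigr),\ \ \psi(\bar u,\bar w)\ \Bigr)\in\R^{43L}.
\]
Note that the first part combines the value of the \emph{row} with the pattern
of the \emph{column}, and the second part does the opposite. All coordinates of
these points lie in $[-q/8,q/4]$, so after a translation by $q/8$ the hypercubes
lie in $[0,q]^{43L}$. The bounds on the size, the running time and the bit
length in Theorem~\ref{thm:reduction} are immediate.

\subsection{Analysis}

We begin by describing which hypercubes intersect.

\begin{lem}
\label{lem:intersections}
Let $x=x(u,w,a,b)$ and $x'=x(u',w',a',b')$.
\begin{enumerate}
\item If $u=u'$ and $w=w'$, then $x$ and $x'$ overlap.
\item If $u=u'$ and $w\ne w'$, then $x$ and $x'$ overlap if and only if their
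first parts do.
\item If $u\ne u'$ and $w=w'$, then $x$ and $x'$ overlap if and only if their
second parts do.
\item If $u\ne u'$ and $w\ne w'$, then $x$ and $x'$ are separated.
\end{enumerate}
\end{lem}
\begin{proof}
If $u=u'$, then the second parts have the same pattern and overlap by
Lemma~\ref{lem:pattern}, and the third parts overlap by
Lemma~\ref{lem:separator}. In the same way, if $w=w'$, then the first and the
third parts overlap. This gives the first three claims.

Let $u\ne u'$ and $w\ne w'$. If $\bar u\ne\bar u'$ and $\bar w\ne\bar w'$, then
the third parts are separated. Otherwise assume by symmetry that
$\bar u=\bar u'$. Then some entry of $u-u'$ is a non-zero multiple of $3$ in
$\Z_q$, and hence it is not in $\{0,1,-1\}$. By Lemma~\ref{lem:block} the second
parts are separated.
\end{proof}

\begin{lem}
\label{lem:completeness}
If $\val(\Psi)=1$, then $\OPT(\C)=M^2$.
\end{lem}
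\begin{proof}
An IS contains at most one hypercube per slot, so $\OPT(\C)\le M^2$. Fix a
satisfying assignment, and in each slot select the hypercube given by its
restrictions. Two selected hypercubes in the same row have first parts with the
same value and different patterns, so they are disjoint by
Lemma~\ref{lem:pattern}. The same holds for columns. All other pairs are
disjoint by Lemma~\ref{lem:intersections}.
\end{proof}

For the converse, let $I\subseteq\C$ be an IS with
\[
 |I|\ \ge\ (1-1/q)^{L/8}M^2\ =\ M^{2-\kappa/8},\qquad\text{where }\kappa:=1-\sigma .
\]
We define a graph $G$ with one edge for each hypercube in~$I$. The edge for
$x(u,w,a,b)$ joins the vertices $(r_u,a)$ and $(c_w,b)$, which carry the labels
$r_u$ and $c_w$. Since $I$ uses each slot at most once, $G$ is a table graph. By
construction, the assignments of adjacent vertices agree on their common
variables. The equality test shows that $G$ is dense.

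\begin{lem}
\label{lem:dense}
The graph $G$ has an expanding subgraph.
\end{lem}
\begin{proof}
Fix a row $r_u$. By Lemma~\ref{lem:intersections}, the first parts of the
hypercubes of $I$ in this row are pairwise separated, and they have distinct
patterns. Their classes of equal value correspond to the vertices of $G$ with
label $r_u$, and the size of a class is the degree of its vertex. So
Lemma~\ref{lem:equality} gives $\sum_y\deg(y)^\sigma\le M^\sigma$, where $y$
ranges over these vertices.

For an edge $e$ let $D(e)$ be the degree of its endpoint that is labeled by a
row. Summing over all $M$ rows, we get
\[
 \sum_e D(e)^{-\kappa}\ \le\ M^{1+\sigma}\ =\ M^{2-\kappa}.
\]
For a uniformly random edge $e$ this means
$\mathbb{E}[D(e)^{-\kappa}]\le M^{-7\kappa/8}$. By Jensen's inequality,
$\mathbb{E}[\log D(e)]\ge\frac78\log M$. Since $D(e)\le M$, the random variable
$\log(M/D(e))$ is non-negative, and its mean is at most $\frac18\log M$.
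Markov's inequality yields $\Pr[D(e)<\sqrt M]\le\frac14$. The same holds for the
endpoints labeled by columns.

Let $U_0$ be the set of vertices of degree at least $\sqrt M$. We have shown
that $U_0$ induces at least $|I|/2$ edges, and clearly $|U_0|\le2|I|/\sqrt M$.
So $U_0$ induces at least $\sqrt M\,|U_0|/4$ edges, and
Lemma~\ref{lem:expander} applies.
\end{proof}

\begin{lem}
\label{lem:decoding}
We have $\val(\Psi)\ge1-2M^{-1/4}$.
\end{lem}
\begin{proof}
Let $H$ be an expanding subgraph of $G$. Call the $i$-th group \emph{good} if
$Z_i$ spans~$H$. Let $z$ be a variable that occurs in a good group~$i$. We claim
that all vertices of $H$ whose assignments contain $z$ give it the same symbol.
The assignment of every vertex of $H[Z_i]$ contains $z$. Adjacent vertices agree
and $H[Z_i]$ is connected, so all these vertices give $z$ the same symbol. Any
other vertex of $H$ whose assignment contains $z$ has a neighbor in $H[Z_i]$ and
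agrees with it. This proves the claim.

We assign this symbol to $z$, and we assign arbitrary symbols to the variables
that occur in no good group. For a good group $i$, take any vertex of $H[Z_i]$.
Its assignment satisfies the constraints of the group and coincides with ours on
their variables. So we satisfy all constraints in good groups. By
Lemma~\ref{lem:design}, the other groups contain at most
$M^{-1/4}k\cdot2m/k=2M^{-1/4}m$ constraints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The first claim is Lemma~\ref{lem:completeness}. The second claim is the
contrapositive of Lemma~\ref{lem:decoding}.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We first record the upper bound that we are going to match~\cite{HM}. Let
$\ell:=\lceil1/\eps\rceil+1$, and consider the $\ell^d$ integer shifts of a grid
with cells of side length~$\ell$. Each unit hypercube lies inside a cell for at
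least a $(1-1/\ell)^d\ge(1+\eps)^{-d}$ fraction of the shifts. A cell contains at
most $\ell^d$ disjoint unit hypercubes, so its optimum can be found by
enumeration. The best shift gives a $(1+\eps)^d$-approximation, and the exponent
of $n$ in the running time is $\ell^d+O(1)=(1/\eps)^{O(d)}$.

The following lemma translates $d$ and $\eps$ into the parameters of our
reduction.

\begin{lem}
\label{lem:parameters}
Let $d\ge43$ and $0<\eps\le10^{-4}$. Set $L:=\lfloor d/43\rfloor$,
$q:=12\lfloor1/(8400\eps)\rfloor$ and $M:=q^L$. Then
\[
 (1+\eps)^d\le(1-1/q)^{-L/8}\qquad\text{and}\qquad(1/\eps)^{d/7000}\le M^{1/20}.
\]
\end{lem}
\begin{proof}
We have $d\le86L$ and $q\le1/(700\eps)$. Hence
$(1+\eps)^d\le e^{86\eps L}\le e^{L/(8q)}\le(1-1/q)^{-L/8}$. Moreover, $q\ge12$
and $q\ge1/(1400\eps)$, so $q^4\ge12^3/(1400\eps)\ge1/\eps$. Therefore
$M^{1/20}\ge(1/\eps)^{L/80}\ge(1/\eps)^{d/6880}$.
\end{proof}

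We embed the instance of Theorem~\ref{thm:reduction} in $\R^d$ by appending
zeros to all points. By the first inequality of Lemma~\ref{lem:parameters}, a
$(1+\eps)^d$-approximation algorithm distinguishes the two cases of the theorem.
It returns at least $M^2/(1+\eps)^d$ in the first case and less than that in the
second.

\emph{Gap-ETH}~\cite{Dinur,MR} states that for some $\eta>0$, no algorithm
distinguishes in time $O(2^{\eta m})$ between satisfiable 3-CNF formulas with
$m$ clauses and those of value at most $1-\eta$.

\begin{thm}
\label{thm:gapeth}
Assume Gap-ETH. There is a constant $K_0$ such that the following holds for all
$d\ge43$ and $0<\eps\le10^{-4}$ with $(1/\eps)^d\ge K_0$. No
$(1+\eps)^d$-approximation algorithm for IS of unweighted unit hypercubes in
$\R^d$ runs in time $O(n^{(1/\eps)^{d/7000}})$.
\end{thm}
\begin{proof}
Suppose that there is such an algorithm, and choose $q$, $L$ and $M$ as in
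Lemma~\ref{lem:parameters}. These are constants, and $M$ is as large as we wish
if $K_0$ is large. In particular, we may assume that $M\ge M_0$ and
$2M^{-1/4}<\eta$.

Let $\Psi$ be a 3-CNF formula with $m$ clauses. If $m<M^3$, we solve it by brute
force. Otherwise we apply Theorem~\ref{thm:reduction} with $|\Sigma|=2$ and run
the algorithm on the resulting $n\le M^22^{24\alpha m}$ hypercubes. This
distinguishes $\val(\Psi)=1$ from $\val(\Psi)\le1-\eta$. The exponent of $n$ is
at most $M^{1/20}$ and $\alpha=M^{-1/10}$. So the total running time is
$m^{O(1)}2^{O(m/M^{1/20})}$, where the constant in the last exponent is
absolute. For large $M$ this is $O(2^{\eta m})$, which contradicts Gap-ETH.
\end{proof}

To replace Gap-ETH by ETH, we use the following result of Bafna, Karthik and
Minzer~\cite{BKM}; see also Guruswami, Lin, Ren, Sun and Wu~\cite{GLRSW}. They
prove a stronger bound, in which the exponent is $m^{1-o(1)}$.

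\begin{thm}[\cite{BKM,GLRSW}]
\label{thm:pih}
Assume ETH. There is an $\eta>0$ such that for no computable function $f$ can an
algorithm, given a CSP $\Psi$ with $m$ binary constraints over an alphabet
$\Sigma$, distinguish $\val(\Psi)=1$ from $\val(\Psi)\le1-\eta$ in time
$f(m)\,|\Sigma|^{O(m^{0.99})}$.
\end{thm}

\begin{thm}
\label{thm:eth}
Assume ETH, let $0<\eps\le10^{-4}$, and let $f$ be a computable function. No
algorithm that receives $d$ and $n$ unweighted unit hypercubes in $\R^d$
computes a $(1+\eps)^d$-approximation in time $f(d)\,n^{(1/\eps)^{d/7000}}$ for
all sufficiently large~$d$.
\end{thm}
\begin{proof}
Let $q$ be as in Lemma~\ref{lem:parameters}; it depends only on~$\eps$. Given a
CSP with $m$ binary constraints, let $L$ be the largest integer with
$q^{3L}\le m$, and set $d:=43L$ and $M:=q^L$. Then $M>m^{1/3}/q$. Instances with
bounded $m$ can be solved by brute force in time $|\Sigma|^{O(1)}$. So we may
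assume that $d$ is large, $M\ge M_0$ and $2M^{-1/4}<\eta$.

We apply Theorem~\ref{thm:reduction} and run the supposed algorithm. This
distinguishes the two cases of Theorem~\ref{thm:pih} in time
\[
 f'(m)\,|\Sigma|^{O(m/M^{1/20})}\ \le\ f'(m)\,|\Sigma|^{O(m^{59/60})}
\]
for a computable function $f'$, which is a contradiction.
\end{proof}

Finally, we turn to dynamic algorithms. A query has to return an approximation
of the current optimal value.

\begin{cor}
\label{cor:dynamic}
Consider the insertion-only model for unweighted unit hypercubes in $[0,12]^d$.
\begin{enumerate}
\item Assume Gap-ETH. For every $K\ge2$ there is a $d_0=O(\log K)$ such that for
each $d\ge d_0$, no algorithm with amortized update and query time $O(n^K)$
achieves the ratio $1.0001^d$.
\item Assume ETH. No algorithm that works for all $d$ and has amortized update
and query time $f(d)\,n^{2^{o(d)}}$, for a computable function $f$, achieves the
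ratio $1.0001^d$.
\end{enumerate}
\end{cor}
\begin{proof}
For $\eps=10^{-4}$ we have $q=12$, so the instances in the proofs of
Theorems~\ref{thm:gapeth} and~\ref{thm:eth} lie in $[0,12]^d$. We insert the $n$
hypercubes one after the other and then ask one query. This is a static
algorithm in whose running time the exponent of $n$ is larger by~$1$. For the
first claim, note that $K+1\le10^{4d/7000}$ once $d\ge1750\log_{10}(K+1)$, and
apply Theorem~\ref{thm:gapeth}. The second claim follows in the same way from
Theorem~\ref{thm:eth}.
\end{proof}

Our reduction is deterministic. Hence all bounds in this section also hold for
randomized algorithms with bounded error, if the respective hypothesis is
assumed for randomized algorithms.

\end{document}
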